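\documentclass[aps,prb,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Pf}{{\rm Pf}}
\newcommand{\Ber}{{\rm Ber\,}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Harish--Chandra Integral for All Classical Supergroups\\
and the Boundary Terms of the Diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guhr and Kohler proved the supersymmetric Harish--Chandra formula for
${\rm UOSp}(k_1/2k_2)$, leaving aside normalization and boundary
contributions. We evaluate the integral for every compact connected
supergroup, the exceptional and strange ones included, and for singular
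as well as regular orbits. The singular orbits then yield an exact Weyl
integration formula, with all Efetov--Wegner terms and all constants. It
holds for arbitrary Schwartz superfunctions on the unitary,
orthosymplectic and exceptional superalgebras.
\end{abstract}

\maketitle

\section{Introduction}

For a compact connected Lie group $K$, the formula of
Harish--Chandra~\cite{HC} reduces an integral over the group to a sum over
its Weyl group $W$,
\begin{equation}
\int_K e^{(\Ad_us,r)}\,d\mu(u)
 ={\rm const}\sum_{w\in W}\frac{e^{(s,wr)}}{B(s)B(wr)}\ .
\label{hc}
\end{equation}
Here $s$ and $r$ lie in a Cartan subalgebra, $(\cdot,\cdot)$ is an
invariant form and $B$ is the product of the positive roots. Serganova and
Zirnbauer conjectured that Eq.~(\ref{hc}) holds for the classical
supergroups if the odd roots are put into the denominator of
$B$~\cite{MRZ,GK}. The unitary case is due to Guhr~\cite{TG} and to Alfaro,
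Medina and Urrutia~\cite{AMU}. Guhr and Kohler~\cite{GK} settled the
orthosymplectic case.

These results leave three problems. The first concerns the exceptional
supergroups and the strange series ${\rm P}(k)$ and ${\rm Q}(k)$. The
second concerns singular orbits. If an isotropic root vanishes on $s$, the
group integral is identically zero, although the integral over the orbit of
$s$ is not. The third arises whenever the formula is used to diagonalize a
supermatrix under an integral. This change of variables produces boundary
contributions, called Efetov--Wegner terms. If they are omitted, even the
normalized Gaussian integrates to zero.

The general theory of boundary contributions~\cite{ROT,AHP} does not give
them in closed form. They have been studied for polar coordinates on
symmetric superspaces~\cite{BUN,AP}. For Efetov's unitary coset space it is
reported in Ref.~\onlinecite{MRZ} that they arise by setting pairs of
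radial variables to zero. For the diagonalization of supermatrices, the
best result known to us is that of Kieburg~\cite{KIE}. He found all terms
for Hermitian supermatrices when the integrand is an invariant function
times a plane wave. Reference~\onlinecite{WKG} describes this as the only
case in which all terms had been identified.

Theorem~\ref{t1} solves the first two problems. Theorem~\ref{t2}, our main
result, solves the third for the unitary, orthosymplectic and exceptional
superalgebras. It requires no invariance of the integrand, and it
identifies each boundary term as an integral over a family of singular
orbits.

Theorem~\ref{t1} rests on the exactness of the stationary phase
approximation~\cite{DH,BV}. Its extension to superspace is not our idea.
Localization formulae were proved by Schwarz and Zaboronsky~\cite{SZ} and,
for real supermanifolds under a positivity condition, by Lavaud~\cite{LAV}.
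Stanford and Witten~\cite{SW} gave a physics derivation for symplectic
supermanifolds. Localization has been applied to volumes of homogeneous
superspaces~\cite{SS,SV} and to matrix integrals over the queer
superalgebra~\cite{BAR}. We need a version which allows complex symplectic
forms and odd weights equal to zero, and we include its proof.

Section~\ref{sec2} contains the statements and their derivation, and
Sec.~\ref{sec3} the conclusions. Two lemmas are proved in the appendices.

\section{The integral formulae and their derivation}
\label{sec2}

We fix the notation in Sec.~\ref{sec21} and state the two theorems in
Secs.~\ref{sec22} and~\ref{sec23}. They are proved in Secs.~\ref{sec24}
and~\ref{sec25}.

\subsection{The supergroups and their orbits}
\label{sec21}

Let $\fg=\fg_0\oplus\fg_1$ be a finite--dimensional complex Lie
superalgebra. Let $K$ be a compact connected group whose Lie algebra
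$\mathfrak{k}$ is a real form of $\fg_0$, and assume that the adjoint
action of $\mathfrak{k}$ on $\fg$ integrates to $K$. The pair $(K,\fg)$
defines a compact supergroup $G$. Every classical superalgebra~\cite{KAC}
occurs in such a pair. We work with cs manifolds: the ordinary part is a
real manifold, functions are complex valued, and the anticommuting
variables obey no reality condition. Let $T\subset K$ be a maximal torus,
$\fh$ its complexified Lie algebra and $W$ the Weyl group of $K$. An
element of $\fh$ is regular if no even or odd root vanishes on it.

We extend $\lambda\in\fh^*$ by zero to the even root spaces and to $\fg_1$.
Its stabilizer is $L=(K_\lambda,\fl)$, where $\fl$ is the radical of the
form $\lambda([\cdot,\cdot])$. The group $K_\lambda$ is the centralizer of
the torus generated by the real and imaginary parts of $\lambda$, so it is
connected. Its Weyl group is denoted by $W_L$. The form
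$\lambda([\cdot,\cdot])$ makes the orbit $G/L$ symplectic, with moment map
$\lambda(\Ad_u^{-1}\,\cdot\,)$~\cite{KOS,AHW}. Since $L$ is connected and
preserves this form, it acts on $\fg/\fl$ with Berezinian one. Hence $G/L$
has an invariant Berezin measure $d\mu$, unique up to a factor~\cite{AH}.
If $L=T$, integrating over $G/L$ amounts to integrating over $G$.

Let $\fm$ be a $K_\lambda$--stable complement of $\fl$, with real even part
$\mathfrak{k}\cap\fm_0$. The value of $d\mu$ at the origin is a flat
measure $dZ$ on $\fm$. For regular $r\in\fh$ we put
\begin{equation}
\Gamma_\lambda(r)=\int_{\fm}
 \exp\Bigl(\tfrac12\lambda([Z,[Z,r]])\Bigr)\,dZ\ .
\label{gam}
\end{equation}
On the real plane belonging to a pair of even roots, the exponent is
$-c|z|^2$ with $c\neq0$. We always read $\int e^{-c|z|^2}d^2z$ as $\pi/c$,
for any complex $c\neq0$. Thus $\Gamma_\lambda$ is a Pfaffian divided by a
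product of even roots.

We call $\fg$ \emph{basic} if it is one of
\begin{equation}
{\rm gl}(k_1/k_2),\quad {\rm osp}(k_1/2k_2),\quad
D(2,1;\kappa)\ \ (\kappa\in\mathbb{C}\setminus\{0,-1\}),\quad
G(3),\quad F(4)\ .
\end{equation}
In that case we fix a non--degenerate, even, supersymmetric, invariant form
$(\cdot,\cdot)$ and a system of positive roots, and we define
\begin{equation}
B(s)=\prod_{\alpha>0\ {\rm even}}\alpha(s)\Big/
     \prod_{\alpha>0\ {\rm odd}}\alpha(s)\ .
\end{equation}
For a point or a subspace $F$ of $\fh$ we write $B=B_FB^F$. The factor
$B_F$ collects the roots which vanish identically on $F$, and $B^F$
collects the others. Let $L_F$ be the centralizer of $F$ and $W_F$ its Weyl
group. The measure on $G/L_F$ is normalized by
\begin{equation}
\int_{\fm}e^{(Z,Z)/2}\,dZ=1\ .
\label{norm}
\end{equation}
This condition makes sense also when $G/L_F$ has volume zero.

\subsection{Statement of the orbit integrals}
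\label{sec22}

The algebras of ${\rm P}(k)$ and ${\rm Q}(k)$ consist of the matrices
\begin{equation}
\begin{bmatrix}a&b\\ c&-a^T\end{bmatrix}\quad(b=b^T,\ c=-c^T)
\qquad{\rm and}\qquad
\begin{bmatrix}a&b\\ b&a\end{bmatrix},
\end{equation}
respectively, and $K={\rm U}(k)$ in both cases. Let $h_p$ be the even
element with $a=E_{pp}$, and put $\lambda_p=\lambda(h_p)$ and
$r=\sum_pr_ph_p$. The Cartan subalgebra of ${\rm Q}(k)$ also contains the
odd elements $e_p$ with $b=E_{pp}$.

\begin{theorem}\label{t1}
For every $G$, every $\lambda\in\fh^*$ and every regular $r\in\fh$,
\begin{equation}
\int_{G/L}\exp\lambda(\Ad_u^{-1}r)\,d\mu(u)
 =\frac{1}{|W_L|}\sum_{w\in W}e^{\lambda(wr)}\,\Gamma_\lambda(wr)\ .
\label{gen}
\end{equation}
If $\fg$ is basic, then for every $s\in\fh$, regular or not,
\begin{equation}
\int_{G/L_s}e^{(\Ad_us,r)}\,d\mu(u)
 =\frac{1}{|W_s|}\sum_{w\in W}\frac{e^{(s,wr)}}{B^s(s)B^s(wr)}\ .
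\label{bas}
\end{equation}
For ${\rm P}(k)$ and distinct $\lambda_p$, the group $L$ does not depend on
$\lambda$, and
\begin{equation}
\int_{G/L}\exp\lambda(\Ad_u^{-1}r)\,d\mu(u)
 =c\prod_{p<q}\frac{r_p+r_q}{r_p-r_q}\ \det[e^{\lambda_pr_q}]\ .
\label{per}
\end{equation}
For ${\rm Q}(k)$ and $\eta=\sum_p\eta_pe_p$ with anticommuting $\eta_p$,
\begin{equation}
\int_{G/T}\exp\lambda\bigl(\Ad_u^{-1}(r+\eta)\bigr)\,d\mu(u)
 =c\,\eta_1\cdots\eta_k\prod_p\lambda_p
  \prod_{p<q}\frac{\lambda_p+\lambda_q}{\lambda_p-\lambda_q}\
  \det[e^{\lambda_pr_q}]\ .
\label{que}
\end{equation}
The constants $c\neq0$ depend only on $k$ and on the normalization of
$d\mu$.
\end{theorem}

For regular $s$, Eq.~(\ref{bas}) is the conjectured formula, and its
orthosymplectic case is the theorem of Ref.~\onlinecite{GK}. On the strange
algebras the supertrace form vanishes identically. This is why one argument
of Eqs.~(\ref{per}) and~(\ref{que}) is taken from the dual space.

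\subsection{Statement of the boundary terms}
\label{sec23}

Let $\fg$ be basic. Then $\mathfrak{k}$ is an orthogonal sum of ideals
$\mathfrak{k}_j$, on each of which the form is a complex multiple of a
definite one. We choose phases $c_j$ such that the form is positive
definite on $E=\bigoplus_jc_j\mathfrak{k}_j$. For ${\rm gl}$ and
${\rm osp}$ this is the usual Wick rotation of the fermion--fermion block.
The Schwartz superfunctions form the space
$\cS(\fg)=\cS(E)\otimes\Lambda\fg_1^*$. We normalize the flat Berezin
measure $d\sigma$ by $\int e^{-(\sigma,\sigma)/2}d\sigma=1$. The eigenvalues
range over the Euclidean space $\fa=E\cap\fh$. On a subspace
$F\subset\fa$, the symbol $ds$ denotes Lebesgue measure divided by
$(2\pi)^{\dim F/2}$.

An isotropic root $\beta$, that is, a root with $(\beta,\beta)=0$, is a
complex linear function on $\fa$. Its real and imaginary parts are
orthogonal vectors of equal length. They span the \emph{plane of} $\beta$.
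Let $\cF$ be the finite set of orthogonal complements in $\fa$ of sums of
$\ell\geq0$ mutually orthogonal planes of this kind.

\begin{theorem}\label{t2}
Let $\fg$ be basic. For every $f\in\cS(\fg)$,
\begin{equation}
\int f(\sigma)\,d\sigma=\sum_{F\in\cF}\frac{|W_F|}{|W|}
 \int_F B^F(s)^2\left(\int_{G/L_F}f(\Ad_us)\,d\mu(u)\right)ds\ .
\label{weyl}
\end{equation}
Each integral over $F$ converges absolutely and depends continuously on
$f$.
\end{theorem}

The term $F=\fa$ is the result of a formal change of variables with the
Berezinian $B^2$. The other terms are the Efetov--Wegner terms. For
${\rm gl}$ and ${\rm osp}$, a space $F$ is obtained by setting $\ell$
bosonic and $\ell$ fermionic eigenvalues to zero. Then $L_F$ is the product
of a torus with ${\rm U}(\ell/\ell)$, or with ${\rm UOSp}(2\ell/2\ell)$ for
even $k_1$ and ${\rm UOSp}(2\ell+1/2\ell)$ for odd $k_1$. In the
exceptional cases only $\ell=0,1$ occur.

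For invariant $f$ and regular $r\in\fh$, the two theorems give
\begin{equation}
\int f(\sigma)e^{i(\sigma,r)}d\sigma
 =\sum_{F\in\cF}\int_Ff(s)\,e^{i(s,r)}\,\frac{B^F(s)}{B^F(ir)}\,ds
 \qquad(r\in\fa)\ .
\label{four}
\end{equation}
For ${\rm gl}(k_1/k_2)$ this is Kieburg's result~\cite{KIE} for the usual
Wick rotation.

For ${\rm UOSp}(k_1/2k_2)$ the sum is a single determinant. Put
$m=[k_1/2]$ and $e=k_1-2m$. We use orthonormal coordinates $s_{p1}$,
$p\leq m$, and $s_{q2}$, $q\leq k_2$, in which the isotropic roots are
proportional to $s_{p1}\pm is_{q2}$. Let $b(x,y)=x^ey^{1-e}/(x^2+y^2)$. For
$m\geq k_2$, the function $B(s)$ is a constant multiple of the $m\times m$
determinant
$\widetilde B(s)=\det[\,b(s_{p1},s_{q2})\,|\,s_{p1}^{2j+e}\,]$, where
$0\leq j<m-k_2$. Equation~(\ref{four}) becomes
\begin{multline}
\int f(\sigma)e^{i(\sigma,r)}d\sigma
 =\frac{1}{\widetilde B(r)}\int_{\fa}ds\,f(s)\,e^{i(s,r)}\\
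 \times\det\Bigl[\,i\,b(s_{p1},s_{q2})
 +2\pi\delta(s_{p1})\delta(s_{q2})\,b(r_{p1},r_{q2})
 \ \Big|\ (-is_{p1})^{2j+e}\,\Bigr]\ .
\label{det}
\end{multline}
For $m<k_2$ the extra columns are replaced by $k_2-m$ extra rows. These are
$s_{q2}^{2j+1-e}$ in $\widetilde B$ and $(-is_{q2})^{2j+1-e}$ in
Eq.~(\ref{det}).

\subsection{Evaluation by localization}
\label{sec24}

The following lemma is proved in Appendix~\ref{appA}.

\begin{lemma}\label{l1}
Let $T$ act on a compact cs manifold $M$ which has an equivariant
retraction onto its oriented ordinary part $M_0$. Let $\omega$ be an
invariant even symplectic form with moment map $H_r$, $r\in\fh$. Let $d\nu$
be a Berezin measure whose density in local coordinates is a constant
multiple of $(\Ber\omega)^{1/2}$. Assume that $T$ has finitely many fixed
points on $M_0$, and that at each of them the tangent space of $M_0$ is a
sum of inequivalent real two--dimensional irreducible representations.
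Then, as meromorphic functions of $r$,
\begin{equation}
\int_Me^{H_r}d\nu=\sum_{o\ {\rm fixed}}e^{H_r(o)}\,\Gamma_o(r)\ .
\end{equation}
Here $\Gamma_o(r)$ is the Gaussian integral over $T_oM$ formed with the
quadratic part of $H_r$ and the value of $d\nu$ at $o$.
\end{lemma}

\emph{The general formula.} We take $M=G/L$ and
$H_r(u)=\lambda(\Ad_u^{-1}r)$. The map $(v,\xi)\mapsto ve^\xi L$ identifies
$K\times_{K_\lambda}\fm_1$ with $M$, since it is bijective on ordinary
parts and on tangent spaces. This provides the retraction onto the flag
manifold $K/K_\lambda$. The squared density of $d\mu$ divided by
$\Ber\omega$ is an invariant function, hence constant. The fixed points are
the cosets $w^{-1}L$, and the even tangent weights are distinct roots. The
origin contributes $e^{\lambda(r)}\Gamma_\lambda(r)$. Because
$H_r(w^{-1}u)=H_{wr}(u)$, the point $w^{-1}L$ contributes the same
expression at $wr$. This proves Eq.~(\ref{gen}).

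\emph{Basic algebras.} For $\lambda=(s,\cdot)$ the space $\fm$ is the sum
of the root spaces with $\alpha(s)\neq0$. Invariance of the form gives
\begin{equation}
\tfrac12\lambda([Z,[Z,r]])=-\tfrac12([s,Z],[r,Z])
 =\sum_{\alpha>0}\alpha(s)\alpha(r)\,(Z_\alpha,Z_{-\alpha})\ .
\end{equation}
Compared with Eq.~(\ref{norm}), an even root produces the factor
$1/(\alpha(s)\alpha(r))$ and an odd root the factor $\alpha(s)\alpha(r)$.
Thus $\Gamma_\lambda(r)=1/(B^s(s)B^s(r))$, which proves Eq.~(\ref{bas}).

\emph{The series ${\rm P}(k)$.} On the bracket of the odd elements
$b=E_{pq}+E_{qp}$ and $c=E_{pq}-E_{qp}$, the functional $\lambda$ takes the
value $\lambda_q-\lambda_p$. The diagonal matrices $b$ lie in the radical.
For distinct $\lambda_p$ they therefore span $\fl$ together with $\fh$. A
pair $p<q$ contributes a fixed multiple of
$(\lambda_p-\lambda_q)(r_p+r_q)$ to the numerator of $\Gamma_\lambda$, and
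$(\lambda_p-\lambda_q)(r_p-r_q)$ to its denominator. The sum over $W$ gives
Eq.~(\ref{per}).

\emph{The series ${\rm Q}(k)$.} Both sides of Eq.~(\ref{que}) are entire in
$\lambda$, so we may take the $\lambda_p$ positive and distinct. The form
$\lambda([\cdot,\cdot])$ pairs the odd elements $b=E_{pq}$ and $b=E_{qp}$
with the value $\lambda_p+\lambda_q$. Hence $L=T$.

Put $H_p=\lambda(\Ad_u^{-1}h_p)$. Its ordinary part
$\sum_q\lambda_q|u_{pq}|^2$ is positive, so that
$\theta_p=\lambda(\Ad_u^{-1}e_p)/\sqrt{H_p}$ is a globally defined
$T$--invariant odd function. The relations $[e_p,e_q]=2\delta_{pq}h_p$ and
$[h_p,e_q]=0$ give the Poisson brackets
\begin{equation}
\{\theta_p,\theta_q\}=\pm2\delta_{pq}\ ,\qquad\{\theta_p,H_q\}=0\ .
\end{equation}
The derivations $\{\theta_p,\cdot\}$ thus anticommute and act as
$\pm2\,\partial/\partial\theta_p$. Every function is then uniquely a
polynomial in the $\theta_p$ whose coefficients they annihilate.
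Consequently $G/T=N\times\mathbb{C}^{0|k}$ as a symplectic $T$--manifold,
where $N=\{\theta=0\}$, and the $H_p$ are functions on $N$.

To first order at the origin, $\theta_p$ is $\pm2\sqrt{\lambda_p}$ times
the coordinate along $e_p$. Therefore
$d\mu=\prod_p\sqrt{\lambda_p}\;d\nu\,d\theta_1\cdots d\theta_k$, where
$d\nu$ is a multiple of the symplectic measure of $N$ whose value at the
origin does not depend on $\lambda$. Integration over $\theta$ turns the
left hand side of Eq.~(\ref{que}) into
\begin{equation}
\pm\,\eta_1\cdots\eta_k\prod_p\sqrt{\lambda_p}
 \int_N\prod_p\sqrt{H_p}\ e^{\sum_pr_pH_p}\,d\nu\ .
\label{qn}
\end{equation}

Lemma~\ref{l1} applies to $N$, with the retraction inherited from $G/T$. At
each fixed point the even and the odd weights are the same, namely
$r_p-r_q$ with $p\neq q$, and they cancel in $\Gamma_o$. Hence
\begin{equation}
\int_Ne^{\sum_pr_pH_p}d\nu=\sum_{w\in W}c_w\,e^{\lambda(wr)}\ ,\qquad
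c_1={\rm const}\prod_{p<q}\frac{\lambda_p+\lambda_q}{\lambda_p-\lambda_q}\ ,
\end{equation}
with $c_w$ independent of $r$. This is the Laplace transform of the
compactly supported distribution
$\varphi\mapsto\int_N\varphi(H_1,\ldots,H_k)\,d\nu$. That distribution is
therefore a sum of point masses at the permutations of $\lambda$, and we
may replace $\prod_p\sqrt{H_p}$ in~(\ref{qn}) by
$\prod_p\sqrt{\lambda_p}$. Finally, the integral is invariant under
permutations of the pairs $(r_p,\eta_p)$. This forces
$c_w={\rm sgn}(w)\,c_1$ and completes the proof of Theorem~\ref{t1}.

\subsection{Derivation of the boundary terms}
\label{sec25}

We first verify Eq.~(\ref{weyl}) for shifted Gaussians. We then show that
its right hand side is continuous in $f$, and conclude by density. The root
systems enter through one lemma, which is proved in Appendix~\ref{appB}.

\begin{lemma}\label{l2}
Let $\fg$ be basic.

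(i) If $F\in\cF$ has codimension $2\ell$, then $B_F$ is homogeneous of
degree $-\ell$.

(ii) The function $B$ is a finite sum of terms
$t=P/(\beta_1\cdots\beta_d)$. The $\beta_j$ are isotropic roots with
mutually orthogonal planes, and $P$ is a harmonic polynomial in the
variables orthogonal to these planes.
\end{lemma}

\emph{Step 1: shifted Gaussians.} For a term $t$ and a set
$I\subset\{1,\ldots,d\}$, let $F(t,I)\in\cF$ be the orthogonal complement
of the planes of the $\beta_j$ with $j\in I$. Let $F\in\cF$ have
codimension $2\ell$. For generic $s\in F$ and regular $r\in\fa$ we claim
that
\begin{equation}
B_F(r)B^F(s)=\lim_{\varepsilon\to0}\varepsilon^\ell B(s+\varepsilon r)
 =\sum_{(t,I):\,F(t,I)=F}
 \frac{P(s)}{\prod_{j\in I}\beta_j(r)\prod_{j\notin I}\beta_j(s)}\ .
\label{lim}
\end{equation}
The first equality follows from part (i). For the second, note that the
$\beta_j$ of a given term which vanish on $F$ have orthogonal planes inside
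$F^\perp$. There are thus at most $\ell$ of them. The term survives the
limit only if there are exactly $\ell$, and then their planes span
$F^\perp$.

For a harmonic polynomial $P$, and for an isotropic root $\beta$ on its
plane, we have
\begin{align}
P(r)\,e^{|r|^2/2}&=\int P(s)\,e^{-|s|^2/2+(s,r)}ds\ ,\\
\frac{e^{|r|^2/2}}{\beta(r)}
 &=\frac{1}{\beta(r)}+\int\frac{e^{-|s|^2/2+(s,r)}}{\beta(s)}\,ds\ .
\end{align}
Both follow in polar coordinates centered at $r$. The first is the mean
value property. For the second, the mean of $1/\beta$ over a circle of
radius $R$ about $r$ is $1/\beta(r)$ if $R<|r|$ and zero if $R>|r|$.

We apply these identities to the factors of $t(r)e^{|r|^2/2}$ and multiply
out. The result is a sum over the sets $I$ of factors for which the term
$1/\beta_j(r)$ is chosen. Summing over $t$, using Eq.~(\ref{lim}) and
dividing by $B(r)$, we obtain
\begin{equation}
e^{|r|^2/2}=\sum_{F\in\cF}\frac{1}{B^F(r)}
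 \int_FB^F(s)\,e^{-|s|^2/2+(s,r)}ds\ .
\label{gauss}
\end{equation}
Now let $f_r(\sigma)=e^{-(\sigma,\sigma)/2+(\sigma,r)}$. The left hand side
of Eq.~(\ref{weyl}) is $e^{|r|^2/2}$. For generic $s\in F$ we have
$L_s=L_F$, so Eq.~(\ref{bas}) evaluates the inner integrals. The right hand
side of Eq.~(\ref{weyl}) becomes the average over $w\in W$ of the right
hand side of Eq.~(\ref{gauss}) at $wr$. Hence Eq.~(\ref{weyl}) holds for
$f_r$.

\emph{Step 2: continuity.} Write $O_Ff(s)$ for the inner integral in
Eq.~(\ref{weyl}). We put $u=ve^\xi$ with $v\in K$ and expand in the odd
variables $\xi$. This expresses $O_Ff(s)$ as a finite sum of integrals over
$K$ of derivatives of components of $f$ at $\Ad_vs$, with coefficients
polynomial in $s$. As $|\Ad_vs|=|s|$, the map
$O_F:\cS(\fg)\to\cS(F)$ is continuous.

Each $1/\beta_j$ is locally integrable on its plane. By Eq.~(\ref{lim})
with $r$ fixed, $\int_FB^F\varphi\,ds$ therefore converges absolutely and
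is continuous in $\varphi\in\cS(F)$. It remains to show that
$f\mapsto B^FO_Ff$ is a continuous map into $\cS(F)$.

We use that \emph{an invariant polynomial on $\fg$ which vanishes on $\fh$
is zero}. Indeed, let $Z$ range over the sum of all root spaces. The map
$(Z,r)\mapsto e^{{\rm ad}Z}r$ has an invertible differential at $Z=0$ for
regular $r$, and the pullback of an invariant polynomial does not depend
on $Z$.

Write $B^F|_F=R_1/R_2$ with coprime polynomials, and consider
\begin{equation}
\Phi_n(s,\rho)=\int_{G/L_F}(\Ad_us,\rho)^n\,d\mu(u)\ ,
\end{equation}
where $\rho$ is a general element of $\fg$, with commuting and
anticommuting coordinates. This is a polynomial in $s\in F$ and an
invariant polynomial in $\rho$. Taking the part of degree $n$ in $r$ in
Eq.~(\ref{bas}), we see that $B^F(s)\Phi_n(s,r)$ is a polynomial in $s$ for
regular $r$. So $R_2$ divides $\Phi_n(\cdot,r)$. Any linear functional in
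$s$ which annihilates the multiples of $R_2$ thus turns $\Phi_n$ into an
invariant polynomial vanishing on $\fh$, that is, into zero. It follows
that $R_2$ divides the coefficient of each monomial in $\rho$.

The coefficients of the powers $(\sigma,\rho)^n$ span all polynomials in
$\sigma$. Hence $O_Ff\in R_2\cS(F)$ whenever $f$ is a polynomial times
$e^{-(\sigma,\sigma)/2}$. These functions are dense in $\cS(\fg)$, because
the Hermite functions span a dense subspace of $\cS(E)$. We now use
H\"ormander's division theorem~\cite{HOR}: \emph{multiplication by a
non--zero complex polynomial is a topological isomorphism of
$\cS(\mathbb{R}^n)$ onto a closed subspace}. It shows that $O_Ff/R_2$ lies
in $\cS(F)$ for all $f$ and depends continuously on $f$. The same then
holds for $B^FO_Ff$. This proves the last sentence of Theorem~\ref{t2}.

\emph{Step 3: density.} Let $\mathcal{D}(f)$ be the difference of the two
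sides of Eq.~(\ref{weyl}). It is continuous by Step 2. The power series of
$f_r$ in $r\in\fa$ converges in $\cS(\fg)$. By Step 1, the polynomials
\begin{equation}
\rho\mapsto\mathcal{D}\bigl((\sigma,\rho)^ne^{-(\sigma,\sigma)/2}\bigr)
\end{equation}
therefore vanish on $\fa$, and so on $\fh$. They are invariant, since
$d\sigma$ and the measures $d\mu$ are. Hence they vanish identically. Thus
$\mathcal{D}$ is zero on the dense subspace of Step 2, and
Theorem~\ref{t2} is proved.

To obtain Eq.~(\ref{four}), apply Eq.~(\ref{weyl}) to
$f(\sigma)e^{i(\sigma,r)}$ and insert Eq.~(\ref{bas}). All $w\in W$ give
the same contribution, because $W$ permutes $\cF$ and the ratio
$B^F(s)/B^F(ir)$ does not depend on the signs of the roots. This ratio
equals $B_F(r)B^F(-is)/B(r)$. If the limit in Eq.~(\ref{lim}) is taken in
the determinant $\widetilde B$, it selects the terms which match the $\ell$
vanishing bosonic eigenvalues with the $\ell$ vanishing fermionic ones.
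These are the terms of Eq.~(\ref{det}) whose delta functions are supported
exactly on $F$, and Eq.~(\ref{det}) follows.

\section{Summary and conclusions}
\label{sec3}

We evaluated the Harish--Chandra integral for all compact connected
supergroups and all orbits through $\fh^*$. This proves the conjecture of
Serganova and Zirnbauer for the exceptional supergroups and gives its
counterparts for the two strange series.

The eigenvalue equation method of Refs.~\onlinecite{TG,GK} determines the
integral over a regular orbit up to normalization. Localization also covers
the singular orbits and fixes their relative normalization. With that
information, the Efetov--Wegner terms take the same form as the regular
term: an orbit integral, a squared product of roots and a Weyl group
factor. For the orthosymplectic and exceptional algebras we know of no
earlier formula for them. For the unitary algebra, Theorem~\ref{t2} extends
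Kieburg's result to arbitrary Schwartz integrands.

The proof of Theorem~\ref{t2} uses an even invariant form and the
orthogonality in Lemma~\ref{l2}. We make no claim about boundary terms for
the strange series, or for ${\rm sl}$ and ${\rm psl}$ in place of
${\rm gl}$.

\appendix

\section{Proof of the localization lemma}
\label{appA}

We construct an equivariantly closed current on $M_0$ and apply the usual
deformation argument~\cite{BV,BIS} to it. By analyticity we may assume that
$r$ is real and generates a dense subgroup of $T$. Let $X$ be its vector
field and $H=H_r$. We choose the sign of the Poisson bracket such that
$\{H,\cdot\}=X$. Hamiltonian vector fields preserve $d\nu$, so Poisson
brackets integrate to zero.

Functions on $M_0$ are viewed as even functions on $M$ by means of the
retraction. By equivariance, $X$ preserves this class of functions. On
forms of even degree on $M_0$ we define
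\begin{equation}
C(f_0\,df_1\cdots df_{2j})
 =\int_Me^Hf_0\,\Pf[\{f_a,f_b\}]_{a,b=1}^{2j}\,d\nu\ .
\end{equation}
The Pfaffian is alternating and a derivation in each $f_a$. So $C$ is well
defined, and it has smooth coefficients in local coordinates. Let $\Pf_b$
denote the Pfaffian with the indices $1$ and $b$ removed. The sum
$\sum_{b\geq2}(-1)^b\{\Pf_b,f_b\}$ is a multiple of the antisymmetrization
of $\{\{f_2,f_3\},f_4\}\{f_5,f_6\}\cdots$, which vanishes by the Jacobi
identity. For $\psi=f_1df_2\cdots df_{2j}$, an integration by parts
therefore gives
\begin{equation}
C(d\psi)=\sum_{b\geq2}(-1)^b\int e^H\{f_1,f_b\}\Pf_b\,d\nu
 =-\sum_{b\geq2}(-1)^b\int e^Hf_1(Xf_b)\Pf_b\,d\nu=-C(\iota_X\psi)\ .
\end{equation}
Thus $C(D\psi)=0$ for all odd forms $\psi$, where $D=d+\iota_X$.

Choose an invariant metric on $M_0$ which is flat near the fixed points,
and let $\vartheta$ be the one--form dual to $X$. Then $D^2\vartheta=0$.
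Hence $C(e^{-\tau D\vartheta})$ is independent of $\tau$ and equals the
desired integral $C(1)$. As $D\vartheta=|X|^2+d\vartheta$, only
neighborhoods of the fixed points contribute for $\tau\to\infty$.

Near a fixed point $o$, take orthonormal coordinates $x^1,\ldots,x^{2n}$ in
which $X$ rotates the $j$th plane with angular velocity $a_j\neq0$. Then
$d\vartheta=2\sum_ja_j\,dx^{2j-1}dx^{2j}$ and
$\int e^{-\tau|X|^2}dx=\prod_j\pi/(\tau a_j^2)$. Only the $n$th power of
$d\vartheta$ survives the limit. It contributes
\begin{equation}
\prod_{j=1}^n\Bigl(-\frac{2\pi}{a_j}\Bigr)
 \int\Bigl(e^H\,\Pf[\{x^a,x^b\}]\,\nu(x,\xi)\Bigr)\Big|_{x=0}d\xi\ ,
\label{fib}
\end{equation}
where $\xi$ are odd coordinates and $\nu(x,\xi)$ is the density of $d\nu$.

Let $\Omega$ be the odd--odd block of $\omega$. Up to sign, the matrix
$\{x^a,x^b\}$ is the inverse of the Schur complement of $\Omega$. Hence
$\Ber\omega=\pm(\det[\{x^a,x^b\}]\det\Omega)^{-1}$. The factor multiplying
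$e^H$ in~(\ref{fib}) is thus a constant multiple of $(\det\Omega)^{-1/2}$.
This is the symplectic density of the purely odd, $T$--stable fiber $x=0$.

On this fiber we choose $\xi$ such that $T$ acts linearly, and apply
Moser's argument. Write $\omega=\omega_0+d\gamma$ with constant $\omega_0$.
Contraction with the Euler field gives an invariant $\gamma$ whose
coefficients have degree at least three in $\xi$. The vector fields defined
by $\iota_{Y_t}(\omega_0+t\,d\gamma)=-\gamma$ are invariant and raise the
degree in $\xi$ by at least two. Their flow is therefore polynomial,
commutes with $T$ and has the identity as its linear part. It transforms
$\omega$ into $\omega_0$. In the new coordinates the symplectic density is
constant. Since $X$ is linear, $H$ is $H(o)$ plus its quadratic part.

At $o$, the bracket does not couple inequivalent planes. So
$\Pf[\{x^a,x^b\}](o)=\prod_j\kappa_j$ with
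$\kappa_j=\{x^{2j-1},x^{2j}\}(o)$. Thus~(\ref{fib}) is the product of
$e^{H(o)}\nu(o)$, the odd Gaussian integral and
$\prod_j(-2\pi\kappa_j/a_j)$. By $\{H,\cdot\}=X$, the even quadratic part
of $H$ is $\sum_ja_j((x^{2j-1})^2+(x^{2j})^2)/(2\kappa_j)$. The last
product is exactly its Gaussian integral, which proves Lemma~\ref{l1}.

\section{Partial fractions for the square root of the Berezinian}
\label{appB}

Part (ii) of Lemma~\ref{l2} is a rational counterpart of the denominator
identity of Kac and Wakimoto~\cite{KW}. We check both parts directly from
the root systems~\cite{KAC}. The product of the positive roots of an
ordinary root system is harmonic, because its Laplacean is an
anti--invariant polynomial of lower degree. We write $V$ for Vandermonde
products and $\propto$ for equality up to a non--zero constant.

\emph{The series ${\rm gl}$ and ${\rm osp}$.} Put $x_p=s_{p1}$ and
$y_q=s_{q2}$. The planes of the isotropic roots are the coordinate planes
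$(x_p,y_q)$. The roots vanishing on $F$ are therefore those of
${\rm gl}(\ell/\ell)$, ${\rm osp}(2\ell/2\ell)$ or
${\rm osp}(2\ell+1/2\ell)$. The numbers of positive even and odd roots are
$(\ell^2-\ell,\ell^2)$, $(2\ell^2-\ell,2\ell^2)$ and
$(2\ell^2,2\ell^2+\ell)$, respectively. This proves (i).

For $m\geq n$, the Cauchy--Vandermonde identity~\cite{BF} reads
\begin{equation}
\frac{V(a_1,\ldots,a_m)V(b_1,\ldots,b_n)}{\prod_{p,q}(a_p-b_q)}
 =\pm\det\Bigl[\,\frac{1}{a_p-b_q}\ \Big|\ a_p^j\,\Bigr]\ ,
 \qquad0\leq j<m-n\ .
\label{cv}
\end{equation}
For $m<n$ the roles of $a$ and $b$ are exchanged. Laplace expansion gives a
sum over matchings of the indices $p$ and $q$. Each term is the product of
$1/(a_p-b_q)$ over the matched pairs and the Vandermonde product of the
unmatched variables. With $a_p=x_p$ and $b_q=iy_q$, this is (ii) for
${\rm gl}$.

For ${\rm osp}$, take $a_p=x_p^2$ and $b_q=-y_q^2$. Up to a constant, $B$
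is the expression~(\ref{cv}) times $\prod_qy_q$ for even $k_1$, and times
$\prod_px_p$ for odd $k_1$. This gives $B\propto\widetilde B$. A matched
pair contributes $b(x_p,y_q)$, which is a linear combination of
$1/(x_p\pm iy_q)$. The unmatched variables $z$ contribute $V(z^2)$ or
$V(z^2)\prod z$. These are root products of type $D$ and $B$, hence
harmonic.

\emph{The algebra $D(2,1;\kappa)$.} The even roots are $\pm2\epsilon_j$ and
the odd ones are $\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3$. Part (ii) is
the identity
\begin{equation}
\frac{8\epsilon_1\epsilon_2\epsilon_3}
     {\prod_{a,b=\pm1}(\epsilon_1+a\epsilon_2+b\epsilon_3)}
 =\sum_{a,b=\pm1}\frac{ab}{\epsilon_1+a\epsilon_2+b\epsilon_3}\ .
\end{equation}
As $\dim\fa=3$, we have $\ell\leq1$. For $\ell=1$, at most one $\epsilon_j$
vanishes on the line $F$. If none does, one positive odd root vanishes on
$F$. Otherwise two positive odd roots and one positive even root vanish. In
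both cases $B_F$ has degree $-1$.

\emph{The algebra $G(3)$.} With $\epsilon_1+\epsilon_2+\epsilon_3=0$, the
even roots are $\pm\epsilon_i$, $\epsilon_i-\epsilon_j$, $\pm2\delta$, and
the odd ones are $\pm\delta$, $\pm\delta\pm\epsilon_i$. Using
$\epsilon_j^2-\epsilon_k^2=-\epsilon_i(\epsilon_j-\epsilon_k)$ and partial
fractions in $\delta^2$, we find
\begin{equation}
B\propto\frac{V(\epsilon_1^2,\epsilon_2^2,\epsilon_3^2)}
             {\prod_i(\delta^2-\epsilon_i^2)}
 \propto\sum_{(i,j,k)\ {\rm cyclic}}(\epsilon_j-\epsilon_k)
 \Bigl(\frac{1}{\delta-\epsilon_i}-\frac{1}{\delta+\epsilon_i}\Bigr)\ .
\end{equation}
The root $\epsilon_j-\epsilon_k$ is orthogonal to $\delta$ and
$\epsilon_i$, which gives (ii). Again $\ell\leq1$. For $\ell=1$ we have
$B_F\propto\epsilon_i/(\delta^2-\epsilon_i^2)$, which gives (i).

\emph{The algebra $F(4)$.} Let $\gamma_1,\ldots,\gamma_4$ be the sums
$\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3$ with an even number of minus
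signs. The even roots are $\pm\epsilon_i\pm\epsilon_j$, $\pm\epsilon_i$,
$\pm\delta$, and the odd ones are $(\pm\delta\pm\gamma_a)/2$. We have
$V(\gamma)\propto\prod_{i<j}(\epsilon_i^2-\epsilon_j^2)$ and
$\prod_{b\neq a}(\gamma_a+\gamma_b)=8\epsilon_1\epsilon_2\epsilon_3$ for
each $a$. Partial fractions in $\delta^2$ give
\begin{equation}
B\propto\frac{\delta\,\epsilon_1\epsilon_2\epsilon_3\,V(\gamma)}
             {\prod_a(\delta^2-\gamma_a^2)}
 \propto\sum_{a=1}^4(-1)^a\,V(\gamma_b:b\neq a)
 \Bigl(\frac{1}{\delta-\gamma_a}+\frac{1}{\delta+\gamma_a}\Bigr)\ .
\end{equation}
The factor $V(\gamma_b:b\neq a)$ is the root product of a system $A_2$
orthogonal to $\delta$ and $\gamma_a$, which gives (ii). All planes of
isotropic roots contain the $\delta$ axis, so $\ell\leq1$. For $\ell=1$ we
have $B_F\propto\delta/(\delta^2-\gamma_a^2)$. This completes the proof of
Lemma~\ref{l2}.

\end{document}
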